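\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\bm}{\mathbf m}

\begin{document}

\title[Vandermonde determinants and non-quadraticity]
{Vandermonde determinants and the\\ non-quadraticity of values of $q$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with the original constants, of the theorem of
Krattenthaler, Rochev, V\"a\"an\"anen and Zudilin on the non-quadraticity of
the values of $\sum_{n\ge0}z^n/\prod_{j=1}^n(q^j-\la)$. We expand the
underlying Hankel determinant in Vandermonde determinants. Its cyclotomic
factors then follow from the pigeonhole principle, and its smallness and
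non-vanishing from a single dominant term. After a shift of indices, the same
proof shows that for integral $q$ the Tschakaloff function takes no cubic value
at a non-zero rational point.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

For $|q|>1$ and $\la\notin q^{\ZZ_{>0}}$, the series
\[
F_q(z;\la)=\sum_{n=0}^\infty\frac{z^n}{\prod_{j=1}^n(q^j-\la)}
\]
defines an entire function. It is the $q$-exponential function when $\la=1$ and
the Tschakaloff function when $\la=0$. Take an integer $q>1$, and multiply the
$N$-th tail of the series for $F_q(1;1)$ by $(q-1)\cdots(q^N-1)$. The result is
a positive element of $\ZZ+\ZZ F_q(1;1)$ that tends to zero, so $F_q(1;1)$ is
irrational. These linear forms, however, have coefficients far too large to
rule out a quadratic value.

B\'ezivin \cite{Be} got past this obstacle by forming the Hankel determinant of
the normalized tails. Write $q=\rho/\sigma$ with integers $\rho,\sigma$, and put
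$\gamma=\log|\rho|/\log|\sigma|$, so that $\gamma=\infty$ if $|\sigma|=1$.
He showed that the Tschakaloff function takes no quadratic value at a non-zero
rational point if $\gamma>14$, and Choulet \cite{Ch} lowered this bound to
$14/3$. Krattenthaler, Rochev, V\"a\"an\"anen and Zudilin \cite{KRVZ} discovered
that the determinant has many cyclotomic factors, which allowed them to treat
every $\la$. The method was later applied to linear independence by Rochev
\cite{Ro1,Ro2} and to a generalized $q$-logarithm by Zudilin \cite{Zu}.

Our purpose is to give a short proof of the two theorems of \cite{KRVZ}. Their
constants can be expressed through
\begin{equation}\label{omega}
\omega=\frac1{\pi^2}\sum_{\substack{r\ge1\\ r\not\equiv1\ (\mathrm{mod}\ 3)}}\frac1{r^2}
=\frac5{54}-\frac{\operatorname{Im}\operatorname{Li}_2(e^{2\pi\sqrt{-1}/3})}{\pi^2\sqrt3}
=0.053011\dots.
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{KRVZ}}]\label{t1}
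Suppose that $q=\rho/\sigma\in\QQ$, $|q|>1$, and that the complex numbers
$\al,\la$ satisfy $\al\ne0$, $\la\notin q^{\ZZ_{>0}}$,
$\al\notin-\la q^{\ZZ_{>0}}$. Put $\mu=F_q(\al;\la)$. If
\[
\gamma>\begin{cases}
14/(3+24\omega)=3.2769\dots&\text{for }\la=0,\\
1/(2\omega)=9.4319\dots&\text{for }\la\ne0,
\end{cases}
\]
then no quadratic field contains all of $\al$, $\la$, $\mu$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{KRVZ}}]\label{t2}
With $q,\al,\la,\mu$ as in Theorem~\textup{\ref{t1}}, if
\[
\gamma>\begin{cases}
28/(17+24\omega)=1.5323\dots&\text{for }\la=0,\\
2/(1+2\omega)=1.8082\dots&\text{for }\la\ne0,
\end{cases}
\]
then at least one of $\al$, $\la$, $\mu$ is not rational.
\end{theorem}

A small change in the proof gives more when $\la=0$. We have not found the
following result in the literature.

\begin{theorem}\label{t3}
Let $q=\rho/\sigma\in\QQ$, $|q|>1$, and $\al\ne0$. If
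$\QQ(\al,F_q(\al;0))$ has finite degree $d$ over $\QQ$, then
\[
d\ge\frac{117}{47-162\omega}\Bigl(1-\frac1\gamma\Bigr),
\qquad\text{where}\quad \frac{117}{47-162\omega}=3.045\dots.
\]
In particular, if $q$ is an integer and $\al$ is rational, then $F_q(\al;0)$ is
not an algebraic number of degree at most~$3$.
\end{theorem}

In \cite{KRVZ}, the cyclotomic factors are obtained by differentiating the tails
at roots of unity, using Fa\`a di Bruno's formula, quasi-polynomials and a double
induction. The power of $q$ dividing the determinant and the analytic estimate
come from $q$-binomial identities for difference operators. Non-vanishing comes
from Kronecker's rationality criterion. None of these tools is needed here. We
split each entry into a moment of a discrete measure and a multiple of a finite
product (Lemma~\ref{split}), and we read this splitting in two ways. As an
identity of formal power series, it shows that every term of the expanded
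determinant contains three Vandermonde determinants, which supply all the
required cyclotomic factors. As an identity of complex numbers, it writes the
determinant as a sum whose first term is at least twice as large as all the
others together.

The determinant itself is B\'ezivin's. For $\la=0$, its expansion in squares of
Vandermonde determinants is \cite[Lemma 2.2]{Be}, and \cite[Remark 8]{KRVZ}
records that this gives non-vanishing when $q>1$ and $\al>0$. Asymptotic
expansions of the tails in geometric progressions appear in
\cite[Section 2.1]{Ro2}. From \cite{KRVZ} we take the divisor to be found, the
use of Mertens' formula for its degree, and the closing norm argument. The
polynomials in Lemma~\ref{qorder} correspond to the two factors of a difference
operator in \cite{KRVZ}, which was in turn suggested by \cite{Ch}. What we add
is the use of the splitting for the cyclotomic factors, the dominant-term
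argument for all parameters, and the shift behind Theorem~\ref{t3}. No result of
these papers is used in the proofs.

Section~\ref{s2} introduces the determinant and the splitting.
Section~\ref{s3} treats its order at $q=0$ and its size, and Section~\ref{s4}
its cyclotomic factors. Theorems~\ref{t1} and~\ref{t2} are proved in
Section~\ref{s5}. Section~\ref{s6} is needed only for Theorem~\ref{t3}.

\section{B\'ezivin's determinant}\label{s2}

Unless values are specified, $q,\al,\la,x$ are indeterminates. In the ring
$R=\ZZ[q,\al,\la,x]$ define
\begin{equation}\label{rec}
v_0=x-1,\qquad v_N=(q^N-\la)v_{N-1}-\al^N,\qquad
V_n=\det_{0\le i,j<n}(v_{i+j}).
\end{equation}
With $u_N=\prod_{j=1}^N(q^j-\la)$ we have
\begin{equation}\label{tail}
v_N=u_N\Bigl(x-\sum_{k=0}^N\frac{\al^k}{u_k}\Bigr).
\end{equation}
By induction, $v_N$ has degree at most $N(N+1)/2$ in $q$ and total degree at most
$N+1$ in $\al,\la,x$. Its length (the sum of the absolute values of its
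coefficients) is less than $3\cdot2^N$. Since
$(i+j)(i+j+1)/2\le(i^2+i/2)+(j^2+j/2)$, it follows that
\begin{equation}\label{deg}
\deg_qV_n\le Cn^3\quad\text{with }C=\tfrac23,\qquad \deg_{\al,\la,x}V_n\le n^2,
\end{equation}
and that $V_n$ has length at most $e^{O(n^2)}$. Hence, at any fixed complex point
with $|q|>1$,
\begin{equation}\label{crude}
|V_n|\le|q|^{Cn^3+O(n^2)}.
\end{equation}

Now put
\[
t_m=\al q^{-m},\qquad c_1=t_1,\qquad c_{m+1}=\frac{t_m+\la}{q}\,c_m,
\qquad w_N=\sum_{m=1}^\infty c_mt_m^N.
\]
The series $w_N$ converges in two senses. It converges \emph{formally} in
$S=\ZZ[q^{\pm1},x][[\al,\la]]$, because $c_m$ is homogeneous of degree $m$ in
$\al,\la$. It converges \emph{numerically}, and absolutely, for complex values
with $|q|>1$ and $|\al|+|\la|\le1$, because then $|c_{m+1}|\le|c_m|/|q|$ and
$|t_m|\le1$.

\begin{lemma}\label{split}
In both senses,
\begin{equation}\label{eq:split}
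v_N=w_N+yu_N\quad(N\ge0),\qquad\text{where }y=x-1-w_0.
\end{equation}
In the numerical case, $y=x-F_q(\al;\la)$.
\end{lemma}

\begin{proof}
Since $t_m=qt_{m+1}$ and $q^Nc_1t_1^{N-1}=\al^N$,
\[
w_N+\la w_{N-1}=\sum_{m\ge1}c_m(t_m+\la)t_m^{N-1}
=q^N\sum_{m\ge1}c_{m+1}t_{m+1}^{N-1}=q^Nw_{N-1}-\al^N.
\]
So $w_N$ obeys the same recurrence as $v_N$, and $v_N-w_N=(v_0-w_0)u_N$.
In the numerical case $w_N$ is bounded and $|u_N|\to\infty$. Thus
$y=\lim v_N/u_N$, and \eqref{tail} gives the last assertion.
\end{proof}

For $k$-element sets $I,J$ of non-negative integers, the Cauchy--Binet formula
gives
\begin{equation}\label{CB}
\det_{i\in I,\,j\in J}(w_{i+j})
=\sum_{1\le m_1<\dots<m_k}c_{m_1}\cdots c_{m_k}
\det_{i\in I,\,1\le a\le k}(t_{m_a}^i)\det_{j\in J,\,1\le a\le k}(t_{m_a}^j).
\end{equation}
This holds in both senses, as one sees by truncating the series $w_N$ and
passing to the limit.

\section{Determinant estimates}\label{s3}

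Let $L\colon R[t]\to R$ be the $R$-linear map with $L(t^N)=v_N$. The recurrence
\eqref{rec} says that
\begin{equation}\label{L}
L\bigl((t+\la)f(t)\bigr)=qL\bigl(f(qt)\bigr)-\al f(\al)\qquad(f\in R[t]).
\end{equation}
Put $P_a=\prod_{r=0}^{a-1}(t-\al q^r)$ and $Q_b=\prod_{r=0}^{b-1}(t+\la q^r)$.

\begin{lemma}\label{qorder}
For all $a,b\ge0$ and $g\in R[t]$, the polynomial $L(P_aQ_bg)$ is divisible by
$q^{ab}$.
\end{lemma}

\begin{proof}
This is trivial if $ab=0$. Otherwise $f=P_aQ_bg/(t+\la)$ is a polynomial
vanishing at $t=\al$, and \eqref{L} gives
\[
L(P_aQ_bg)=q^{a+b-1}L\bigl(P_{a-1}(t)Q_{b-1}(t)\cdot(qt-\al)g(qt)\bigr).
\]
As $ab=(a+b-1)+(a-1)(b-1)$, the lemma follows by induction.
\end{proof}

\begin{proposition}\label{p1}
The determinant $V_n$ is divisible by $q^{e_0(n)}$, where
$e_0(n)=n^3/6+O(n^2)$. After setting $\la=0$, one may take
$e_0(n)=5n^3/24+O(n^2)$.
\end{proposition}

\begin{proof}
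Since $P_i$ and $Q_j$ are monic of degrees $i$ and $j$, row and column operations
give $V_n=\det\bigl(L(P_iQ_j)\bigr)$. By Lemma~\ref{qorder} and the rearrangement
inequality, the term of this determinant indexed by a permutation $\tau$ has
order at $q=0$ at least
\[
\sum_{i=0}^{n-1}i\,\tau(i)\ge\sum_{i=0}^{n-1}i(n-1-i)=\binom n3.
\]
If $\la=0$, then $Q_b=t^b$. As in \cite{KRVZ}, let
$a_i=\min\{i,\lfloor n/2\rfloor\}$. Then
$V_n=\det\bigl(L(P_{a_i}t^{i-a_i+j})\bigr)$, and each term has order at least
\[
\sum_{i=0}^{n-1}a_i\bigl(i-a_i+\tau(i)\bigr)\ge\sum_{i=0}^{n-1}a_i(n-1-a_i)
=\frac5{24}n^3+O(n^2).\qedhere
\]
\end{proof}

For a complex number $q$ with $|q|>1$, write
\[
\Theta=\prod_{r=1}^\infty\frac{1+|q|^{-r}}{1-|q|^{-r}}.
\]

\begin{proposition}\label{p2}
Let $q,\al,\la$ be complex numbers with $|q|>1$, $\al\ne0$,
$\al\notin-\la q^{\ZZ_{>0}}$ and
\begin{equation}\label{small}
|\al|+|\la|\le\frac1{4\Theta^2},
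\end{equation}
and let $x=F_q(\al;\la)$. Then, for every $n\ge1$,
\[
0<|V_n|\le|q|^{-An^3+O(n)},\qquad\text{where}\quad
A=\begin{cases}1/2&\text{if }\la=0,\\1/3&\text{if }\la\ne0.\end{cases}
\]
\end{proposition}

\begin{proof}
Here $v_N=w_N$ by Lemma~\ref{split}, so \eqref{CB} becomes
\[
V_n=\sum_{1\le m_1<\dots<m_n}T(\bm),\qquad
T(\bm)=\prod_{j=1}^nc_{m_j}\prod_{1\le i<j\le n}(t_{m_i}-t_{m_j})^2.
\]
The hypotheses on $\al$ ensure that no $c_m$ vanishes and that the $t_m$ are
distinct. Hence $T_0=T(1,2,\dots,n)$ is non-zero.

Put $\nu_j=m_j-j$, so that $0\le\nu_1\le\dots\le\nu_n$. We compare $T(\bm)$ with
$T_0$ one index $j$ at a time. If $\nu_j=0$, then $m_i=i$ for all $i\le j$, and
the factors belonging to $j$ are the same in both products. If $\nu_j\ge1$, then
\eqref{small} and the inequalities $m_i\ge i$, $m_j-m_i\ge j-i$ give
\begin{equation}\label{ratio}
\Bigl|\frac{c_{m_j}}{c_j}\Bigr|\le(4\Theta^2)^{-\nu_j},\qquad
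\prod_{i<j}\Bigl|\frac{t_{m_i}-t_{m_j}}{t_i-t_j}\Bigr|
\le\prod_{i<j}\frac{1+|q|^{i-j}}{1-|q|^{i-j}}\le\Theta.
\end{equation}
Therefore $|T(\bm)|\le4^{-(\nu_1+\dots+\nu_n)}|T_0|$. An integer $r\ge1$ has at
most $2^{r-1}$ partitions, so
\[
|V_n-T_0|\le|T_0|\sum_{r\ge1}2^{r-1}4^{-r}=\tfrac12|T_0|.
\]
In particular, $0<|V_n|\le\frac32|T_0|$.

Finally, $|t_i-t_j|\le|q|^{-i}$ for $i<j$, and $2\sum_ii(n-i)=(n^3-n)/3$. Hence
$|T_0|\le|c_1\cdots c_n|\,|q|^{-(n^3-n)/3}$. We always have $|c_j|\le1$. If
$\la=0$, then $c_j=\al^jq^{-j(j+1)/2}$, and so
$|c_1\cdots c_n|\le|q|^{-n^3/6}$.
\end{proof}

\section{Cyclotomic factors}\label{s4}

Let $\Phi_l=\Phi_l(q)$ be the $l$-th cyclotomic polynomial, of degree
$\varphi(l)$. Write $z_+=\max\{z,0\}$, and for $l\ge1$ put
\[
E_l(k)=\sum_{s\ge1}(k-sl)_+,\qquad
e_l(n)=\sum_{s\ge1}\bigl((n-(3s-1)l)_++(n-3sl)_+\bigr).
\]

\begin{lemma}\label{vdm}
Let $f_1,\dots,f_k$ be polynomials in one variable over $\ZZ[q^{\pm1},\al,\la]$,
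and let $m_1,\dots,m_k\in\ZZ$. Then $\det\bigl(f_a(q^{m_b})\bigr)$ is divisible
by $\Phi_l^{E_l(k)}$ in $\ZZ[q^{\pm1},\al,\la]$.
\end{lemma}

\begin{proof}
The determinant is a multiple of the Vandermonde product
$\prod_{a<b}(q^{m_a}-q^{m_b})$. Each pair with $m_a\equiv m_b\pmod l$
contributes a factor $\Phi_l$. If the residue classes modulo $l$ contain
$k_1,\dots,k_l$ of the $m_a$, then the number of such pairs is
\[
\sum_{i=1}^l\binom{k_i}2=\sum_{s\ge1}\sum_{i=1}^l(k_i-s)_+
\ge\sum_{s\ge1}(k-sl)_+.\qedhere
\]
\end{proof}

\begin{proposition}\label{p3}
For every $l\ge1$, the polynomial $V_n$ is divisible by $\Phi_l^{e_l(n)}$ in $R$.
\end{proposition}

\begin{proof}
We work in $S$. By \eqref{eq:split} and the expansion of the determinant of a
sum of two matrices,
\[
V_n=\sum_{k=0}^n\ \sum_{|I|=|J|=k}\pm\,y^{n-k}
\det_{i\in I,\,j\in J}(w_{i+j})\det_{i\notin I,\,j\notin J}(u_{i+j}),
\]
where all indices lie in $\{0,\dots,n-1\}$.

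Since $t_m^i=(\al q^{-m})^i$, Lemma~\ref{vdm} applies to both determinants in
each term on the right of \eqref{CB}. So the minor of $(w_{i+j})$ is divisible by
$\Phi_l^{2E_l(k)}$; the quotients can be summed in $S$ because they retain the
factors $c_{m_1}\cdots c_{m_k}$. Next, $u_{i+j}=u_jf_i(q^j)$ with
$f_i(X)=\prod_{r=1}^i(q^rX-\la)$. By the same lemma, the minor of $(u_{i+j})$ is
divisible by $\Phi_l^{E_l(n-k)}$.

Separate the odd and even indices in $E_l(n-k)$ and use $z_++z'_+\ge(z+z')_+$:
\begin{align*}
2E_l(k)+E_l(n-k)
&=\sum_{s\ge1}\bigl((k-sl)_++(n-k-(2s-1)l)_+\bigr)\\
&\quad+\sum_{s\ge1}\bigl((k-sl)_++(n-k-2sl)_+\bigr)\ \ge\ e_l(n).
\end{align*}
Thus $\Phi_l^{e_l(n)}$ divides $V_n$ in $S$. This means that it divides, in
$\ZZ[q^{\pm1}]$, the coefficient of each monomial in $\al,\la,x$. These
coefficients lie in $\ZZ[q]$ and $\Phi_l(0)\ne0$, so the divisibility holds in
$R$.
\end{proof}

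The polynomials $q,\Phi_1,\Phi_2,\dots$ are monic and pairwise coprime. By
Propositions~\ref{p1} and~\ref{p3}, $V_n$ is therefore divisible by
\[
\Delta_n(q)=q^{e_0(n)}\prod_{l\ge1}\Phi_l(q)^{e_l(n)}.
\]
Here and below, in the case $\la=0$ we work in $\ZZ[q,\al,x]$ and use the larger
value of $e_0(n)$.

\begin{proposition}\label{p4}
Let $B=\frac5{24}+\omega$ if $\la=0$, and $B=\frac16+\omega$ otherwise. Then
$\deg\Delta_n=Bn^3+o(n^3)$, and $|\Delta_n(q)|\ge|q|^{Bn^3+o(n^3)}$ for each
fixed complex $q$ with $|q|>1$.
\end{proposition}

\begin{proof}
We have $e_l(n)=\sum_r(n-rl)_+$, where $r$ runs over the positive integers with
$r\not\equiv1\pmod3$. Mertens' formula \cite[Theorem 330]{HW} states that
$\sum_{l\le X}\varphi(l)\sim3X^2/\pi^2$. So, for fixed $r$,
\[
\frac1{n^3}\sum_{l\ge1}\varphi(l)(n-rl)_+
=\frac1{n^3}\int_0^n\sum_{l\le X/r}\varphi(l)\,dX\longrightarrow\frac1{\pi^2r^2}.
\]
The left side never exceeds $1/r^2$, so we may sum over $r$ to get
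$\sum_l\varphi(l)e_l(n)\sim\omega n^3$. This proves the first assertion.

By M\"obius inversion,
$\Phi_l(q)=q^{\varphi(l)}\prod_{r\mid l}(1-q^{-r})^{\epsilon_r}$ with
$\epsilon_r\in\{0,\pm1\}$, whence $|\Phi_l(q)|\ge|q|^{\varphi(l)}/\Theta$. Since
$\sum_{l\ge1}e_l(n)\le\sum_{l\le n}n^2/l=o(n^3)$, the second assertion follows.
\end{proof}

\section{The arithmetic argument}\label{s5}

\begin{proof}[Proof of Theorems~\textup{\ref{t1}} and~\textup{\ref{t2}}]
Suppose that $K=\QQ(\al,\la,\mu)$ has finite degree $d$. The identity
\[
F_q(\al;\la)=1+\frac{\al}{q-\la}\,F_q\Bigl(\frac\al q;\frac\la q\Bigr)
\]
shows that replacing $(\al,\la)$ by $(\al/q,\la/q)$ preserves $K$. It also
preserves the hypotheses, and whether or not $\la=0$. After finitely many such
steps we may assume \eqref{small}.

By \eqref{deg} and Proposition~\ref{p4}, the polynomial $V_n/\Delta_n$ has integer
coefficients, total degree at most $n^2$ in $\al,\la,x$, and degree in $q$ at
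most
\[
D_n=\lfloor Cn^3\rfloor-\deg\Delta_n=(C-B)n^3+o(n^3).
\]
Choose a positive integer $\delta$ such that $\delta\al,\delta\la,\delta\mu$ are
algebraic integers. Then
\[
\xi_n=\delta^{n^2}\sigma^{D_n}\,\frac{V_n(q,\al,\la,\mu)}{\Delta_n(q)}
\]
is an algebraic integer of $K$, and it is non-zero by Proposition~\ref{p2}.
Every embedding of $K$ fixes $q$. So \eqref{crude} and Proposition~\ref{p4} bound
each conjugate of $\xi_n$ in absolute value by
\[
|\sigma|^{(C-B)n^3}|q|^{(C-B)n^3}e^{o(n^3)}=|\rho|^{(C-B)n^3}e^{o(n^3)}.
\]
For $\xi_n$ itself, Proposition~\ref{p2} improves this bound by the factor
$|q|^{-(A+C)n^3}$. The norm of $\xi_n$ is a non-zero integer, and therefore
\[
1\le|\rho|^{d(C-B)n^3}\,|q|^{-(A+C)n^3}e^{o(n^3)}.
\]
Let $n\to\infty$ and use $\log|q|=(1-1/\gamma)\log|\rho|$. We obtain
\begin{equation}\label{final}
d\ge\kappa\Bigl(1-\frac1\gamma\Bigr),\qquad\text{where}\quad\kappa=\frac{A+C}{C-B}.
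\end{equation}
Our values of $A,B,C$ give
\[
\kappa=\begin{cases}
28/(11-24\omega)=2.878\dots&\text{if }\la=0,\\
2/(1-2\omega)=2.237\dots&\text{if }\la\ne0.
\end{cases}
\]
Hence $d>2$ when $\gamma>\kappa/(\kappa-2)$, and $d>1$ when
$\gamma>\kappa/(\kappa-1)$. These are exactly the bounds in Theorems~\ref{t1}
and~\ref{t2}.
\end{proof}

\section{A shifted determinant}\label{s6}

When $\la=0$, the recurrence \eqref{rec} can be run backwards without putting
$q$ into a denominator. We use this to move the Hankel matrix towards negative
indices. The shift changes $A$, $C$ and $e_0(n)$, but it leaves the cyclotomic
factors intact.

\begin{proof}[Proof of Theorem~\textup{\ref{t3}}]
Let $\la=0$. For $N\le0$ put
$v_{N-1}=q^{-N}(v_N+\al^N)\in\ZZ[q,\al^{\pm1},x]$. For $n=3h$ define
\[
V_n^*=\det_{0\le i,j<n}(\al^hv_{i+j-h})\in\ZZ[q,\al,x].
\]
With $u_N=q^{N(N+1)/2}$, the proof of Lemma~\ref{split} works for all $N\in\ZZ$
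once $\al$ is inverted. It gives, formally and numerically,
\begin{equation}\label{shift}
\al^hv_{N-h}=\sum_{m\ge1}c_mq^{hm}\,t_m^N+y\al^hu_{N-h}\qquad(N\ge0).
\end{equation}
We check the four inputs to Section~\ref{s5} for $V_n^*$.

\emph{Degrees.} The polynomial $V_n^*$ has total degree at most $2n^2$ in $\al,x$
and length at most $e^{O(n^2)}$. The bound $\deg_qv_N\le N(N+1)/2$ holds for all
$N\in\ZZ$, so by convexity
\[
\deg_qV_n^*\le\sum_{i=0}^{n-1}\frac{(2i-h)(2i-h+1)}2=\frac7{18}n^3+O(n^2).
\]
The analogue of \eqref{crude} follows, with $C=7/18$.

\emph{Order at $q=0$.} Extend $L$ to Laurent polynomials by $L(t^N)=v_N$. Then
$L(P_at^b)$ has order at least $ab$ for every $b\in\ZZ$. This is
Lemma~\ref{qorder} if $b\ge0$, and it is trivial if $b<0$. With
$a_i=\min\{i,h\}$ we have $V_n^*=\al^{hn}\det\bigl(L(P_{a_i}t^{i-a_i+j-h})\bigr)$.
As in Proposition~\ref{p1}, the order of $V_n^*$ is at least
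\[
\sum_{i=0}^{n-1}a_i(n-1-h-a_i)=\frac8{81}n^3+O(n^2).
\]

\emph{Cyclotomic factors.} The proof of Proposition~\ref{p3} applies to
\eqref{shift}, with $c_mq^{hm}$ in place of $c_m$ and with
$u_{i+j-h}=u_{j-h}\,u_i\,(q^{j-h})^i$. Hence $\Phi_l^{e_l(n)}$ divides $V_n^*$.

\emph{Size.} As in Section~\ref{s5}, we may assume \eqref{small}. At
$x=F_q(\al;0)$ we have $V_n^*=\sum T^*(\bm)$, where
$T^*(\bm)=q^{h(m_1+\dots+m_n)}T(\bm)$. Since $c_{m+1}/c_m=\al q^{-m-1}$, the first
bound in \eqref{ratio} gains a factor $|q|^{-j\nu_j}$. Writing
$T_0^*=T^*(1,\dots,n)$, we get
\[
|T^*(\bm)/T_0^*|\le4^{-\sum_j\nu_j}\,|q|^{\sum_j(h-j)\nu_j}.
\]
The $\nu_j$ are non-decreasing, so
$\sum_{j=1}^n(h-j)\nu_j\le\nu_h\sum_{j=1}^n(h-j)\le0$. Thus $T_0^*$ dominates as
in Proposition~\ref{p2}, and
\[
0<|V_n^*|\le\tfrac32|q|^{hn(n+1)/2}|T_0|\le|q|^{-n^3/3+O(n^2)}.
\]

The argument of Section~\ref{s5} now applies to $V_n^*$ along the multiples of
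$3$, with $A=\frac13$, $B=\frac8{81}+\omega$ and $C=\frac7{18}$. It yields
\eqref{final} with $\kappa=117/(47-162\omega)$.
\end{proof}

\end{document}
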